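# Convergence bounds for ParaOpt beyond symmetric problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouillon, Samaey, and Meerbergen bounded the spectral radius of the time-parallel ParaOpt iteration, independently of the number of time intervals, for symmetric positive definite system matrices. We remove the need for symmetry and diagonalizability. For tracking objectives, we prove a norm bound that contains their tracking theorem and is asymptotically exact for normal matrices with a stable coarse propagator. With an exact fine and a one-step implicit-Euler coarse propagator, it gives a contraction for every matrix whose numerical range lies in a sector of half-angle $\omega\le\pi/3$. Wider sectors are covered when control is cheap enough. For terminal cost and $J$ coarse implicit-Euler steps, the worst convergence factor over a sector with $\omega\le\pi/3$ is $1/(2\cos\omega)+O(1/J)$. For $\omega>\pi/3$, divergence occurs for every $J$.

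**Key words.** Optimal control, ParaOpt algorithm, non-normal matrices, parallel-in-time

**MSC codes.** 49M05, 65F10, 65K10, 65Y05

## 1. Introduction

Let $K\in\mathbb R^{M\times M}$ and $\gamma>0$. Our subject is the control problem with dynamics $y'=-Ky+u$, $y(0)=y_{\rm init}$, in which $u$ should minimize

$$
\begin{cases}
\text{Tracking:}&\frac12\int_0^T|y-y_{\rm d}|^2+\frac\gamma2\int_0^T|u|^2,\\[2pt]
\text{Terminal cost:}&\frac12|y(T)-y_{\rm target}|^2+\frac\gamma2\int_0^T|u|^2.
\end{cases}
$$

With $\lambda=-\gamma u$, the minimizer solves $y'=-Ky-\lambda/\gamma$ together with

$$
\begin{cases}
\text{Tracking:}&\lambda'=K^\top\lambda+y_{\rm d}-y,\quad\lambda(T)=0,\\
\text{Terminal cost:}&\lambda'=K^\top\lambda,\quad\lambda(T)=y(T)-y_{\rm target}.
\end{cases}
$$

ParaOpt, due to Gander, Kwok, and Salomon [4], adapts Parareal [8] to this boundary value problem. They analyzed it for terminal cost, implicit Euler, and symmetric positive definite $K$. For the same matrices, Bouillon, Samaey, and Meerbergen [2] treated general propagators and both objectives. Their tracking result [2, Theorem 3.10] bounds the convergence factor by

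$$
\rho<\max\sqrt{\frac{(\varphi-\tilde\varphi)^2+(\psi-\tilde\psi)^2}{(1-\tilde\varphi)^2+\tilde\psi^2}}.\tag{1.1}
$$

Here $\varphi,\tilde\varphi\in(0,1)$ and $\psi,\tilde\psi>0$ are eigenvalues of the fine and coarse propagators in a common eigenbasis. This excludes advection, including the advection-diffusion experiment in [2].

Among other work, Tognon [11] studied unstable scalar equations, and Bonte et al. [1] improved the preconditioners of [2]. Kwok, Salomon, and Tognon [7] used operator norms to show that, under suitable order conditions, the convergence factor for a linear-quadratic problem has the order of the Runge–Kutta scheme. Lu and Vanzan [9] proved weak scalability of a related Schwarz method for diagonalizable matrices with positive spectrum.

We seek bounds for non-symmetric $K$ that hold at a fixed coarse step, uniformly in the stiffness and the number of intervals. Section 2 recalls the algorithm, and Section 3 states and discusses the results. The proofs occupy Sections 4–7, and Section 8 concludes.

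## 2. The ParaOpt algorithm

Split $[0,T]$ into $L$ intervals of length $\Delta T$. We measure time in units of $\Delta T$ and from now on write $K$ for $\Delta T\,K$. For tracking, divide $\lambda$ by $\sqrt\gamma$ and put $(g,\varepsilon,n)=(\Delta T/\sqrt\gamma,1,L-1)$. For terminal cost, put $(g,\varepsilon,n)=(\Delta T/\gamma,0,L)$. Errors on one interval are governed by

$$
y'=-Ky-g\lambda,\qquad \lambda'=K^\top\lambda-\varepsilon gy,\qquad 0\le t\le1.\tag{2.1}
$$

A propagator approximates the map $(y(0),\lambda(1))\mapsto(y(1),\lambda(0))$. As in [2], propagators are affine, with the same linear part on every interval. The fine one has linear part

$$
G=\begin{bmatrix}\Phi_P&-\Psi_P\\ \Psi_Q&\Phi_Q\end{bmatrix},
$$

and tildes mark the coarse counterparts.

Let $x=(y_1,\dots,y_n,\lambda_1,\dots,\lambda_n)$ collect the values at the interval boundaries, and let $N$ be the $n\times n$ lower shift. Continuity and the boundary conditions read $Ax=b$, with

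$$
A=\begin{bmatrix}I-N\otimes\Phi_P&I\otimes\Psi_P\\ -I\otimes\Psi_Q&I-N^\top\otimes\Phi_Q\end{bmatrix}
$$

for tracking. For terminal cost, $\Psi_Q=0$ and the lower-left block is $-e_ne_n^\top\otimes I$. ParaOpt iterates $\tilde A(x^k-x^{k-1})=b-Ax^{k-1}$. Each step multiplies the error by $S=I-\tilde A^{-1}A$, whose spectral radius is the convergence factor $\rho$.

By *implicit Euler with $J$ steps* we mean the first-optimize-then-discretize scheme of [2]. With $Z=I+K/J$ and $h=g/J$, it is

$$
Zy_j=y_{j-1}-h\lambda_j,\qquad Z^\top\lambda_{j-1}=\lambda_j+\varepsilon hy_{j-1},\qquad j=1,\dots,J.\tag{2.2}
$$

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $|x|_W^2=x^*Wx$. Matrices of size $M$ act blockwise on stacked vectors. A weight $\operatorname{diag}(W_P,W_Q)$ acts by $W_P$ on state blocks and by $W_Q$ on adjoint blocks.

## 3. ParaOpt convergence

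Section 3.1 gives the hypotheses that replace diagonalization. Section 3.2 states the bounds, and Section 3.3 compares them with earlier ones.

### 3.1. The non-symmetric setting

**Assumption 3.1** (tracking). There are Hermitian matrices $W_P,W_Q\succ0$ and $\Gamma_P,\Gamma_Q\succeq0$ such that

$$
W_P\tilde\Psi_P=\tilde\Psi_Q^*W_Q=:C,\qquad \tilde\Phi_P^*C=C\tilde\Phi_Q,\tag{3.1}
$$

$$
|(I-\zeta\tilde\Phi_\bullet)x|_{W_\bullet}\ge|x|_{\Gamma_\bullet}\qquad(x\in\mathbb C^M,\ |\zeta|<1,\ \bullet\in\{P,Q\}),\tag{3.2}
$$

and

$$
V:=\operatorname{diag}\big(\Gamma_P+\tilde\Psi_Q^*W_Q\tilde\Psi_Q,\ \Gamma_Q+\tilde\Psi_P^*W_P\tilde\Psi_P\big)\succ0.
$$

We set $W=\operatorname{diag}(W_P,W_Q)$. This assumption places no condition on the fine propagator.

Call a pair of tracking propagators *modal* if, in some basis of $\mathbb C^M$, all eight blocks are diagonal, each $Q$-block is the complex conjugate of the corresponding $P$-block, and $\tilde\Psi_P$ is invertible. We then denote the entries of the $P$-blocks by $\varphi,\psi,\tilde\varphi,\tilde\psi$. The tracking propagators in [2, Theorem 3.10] are modal with real entries.

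**Assumption 3.2** (terminal cost). All blocks are real, with $\Phi_P=\Phi_Q^\top=:\Phi$, $\Psi_P=:\Psi$, $\Psi_Q=0$, and likewise for the coarse blocks. The spectral radius of $\tilde\Phi$ is at most $1$. Some real matrix $Z$ with $Z+Z^\top\succeq0$ commutes with $\Phi$ and $\tilde\Phi$ and makes $Y:=Z\tilde\Psi$ symmetric positive definite.

For $0<\omega<\pi/2$, call $K$ *$\omega$-sectorial* if

$$
|\operatorname{Im}x^*Kx|\le\tan\omega\,\operatorname{Re}x^*Kx\qquad(x\in\mathbb C^M).
$$

This property is unaffected by the scaling with $\Delta T$, and it allows singular and defective matrices. Let $H$ and $B$ be the symmetric and skew-symmetric parts of $K$, and put $a(x)=x^*Hx$. Sectoriality makes $H+\mathrm i\cot\omega\,B$ positive semidefinite. Its square root $\Lambda$ satisfies, for real $x,x'$,

$$
(\Lambda x)^*\Lambda x'=x^\top Hx'+\mathrm i\cot\omega\;x^\top Bx'.\tag{3.3}
$$

By the Cauchy–Schwarz inequality,

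$$
|x^\top Bx'|\le\tan\omega\sqrt{a(x)a(x')},\qquad |x^\top Kx'|\le\sec\omega\sqrt{a(x)a(x')}.\tag{3.4}
$$

**Lemma 3.3.** *Consider tracking.*

*(a) Implicit Euler satisfies Assumption 3.1 for all $K$ and $J$ for which $Z$ is invertible.*

*(b) If $K$ is normal, any pair of exact or such implicit-Euler propagators is modal.*

*(c) For one implicit-Euler step and $\omega$-sectorial $K$, one may take*

$$
W_P=Z^\top Z,\quad W_Q=ZZ^\top,\quad \Gamma_P=K^\top\Theta K,\quad\Gamma_Q=K\Theta K^\top,
$$

*where $\Theta=I-\sin^2\omega\,(I+H)^{-1}$. Then $V=\operatorname{diag}(\Gamma_P,\Gamma_Q)+g^2I$.*

**Lemma 3.4.** *For terminal cost and $\omega$-sectorial $K$, an exact fine and an implicit-Euler coarse propagator satisfy Assumption 3.2 with $Z=I+K/J$ and*

$$
\Phi=e^{-K},\quad\Psi=g\int_0^1e^{-sK}e^{-sK^\top}ds,\quad\tilde\Phi=Z^{-J},\quad Y=\frac gJ\sum_{j=0}^{J-1}Z^{-j}(Z^{-\top})^j.
$$

Both lemmas are proved in Appendix A.

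### 3.2. Convergence results

**Theorem 3.5.** *Consider tracking ParaOpt.*

*(a) Under Assumption 3.1, $\tilde A$ is invertible. In the norm $\|x\|_\star=|\tilde Ax|_W$, and for every $L$,*

$$
\rho\le\|S\|_\star\le\rho^*:=\|W^{1/2}(G-\tilde G)V^{-1/2}\|.
$$

*(b) Modal propagators satisfy Assumption 3.1, with $W=I$ in the modal basis and*

$$
\rho^*=\max\sqrt{\frac{|\varphi-\tilde\varphi|^2+|\psi-\tilde\psi|^2}{(1-|\tilde\varphi|)_+^2+|\tilde\psi|^2}},\tag{3.5}
$$

*where the maximum runs over the modes and $t_+=\max(t,0)$. If all $|\tilde\varphi|\le1$, then for fixed propagators and every $k\ge1$,*

$$
\lim_{L\to\infty}\|S^k\|_\star=(\rho^*)^k.
$$

*If all $0<|\tilde\varphi|<1$ and $\rho^*>0$, then $\|S\|_\star<\rho^*$ for each finite $L$.*

*Proof.* See Section 4.

The next theorem estimates $\rho^*$ without assuming normality.

**Theorem 3.6.** *Apply tracking ParaOpt with an exact fine and a one-step implicit-Euler coarse propagator to an $\omega$-sectorial $K$. Use the weights of Lemma 3.3(c).*

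*(a) If $\omega\le\pi/3$, then for all $g>0$ and all $L$,*

$$
\|S\|_\star^2\le\frac{m}{m+1-\frac{41}{32}\sin^2\omega}<1,\qquad m=\max\Big(g,\frac{\tan\omega}{2\omega-\tan\omega}\Big).
$$

*(b) If $\omega>\pi/3$ and $g\ge50\tan^4\omega$, then $\|S\|_\star^2\le1-\frac1{2(1+g)}$ for all $L$.*

*Proof.* See Section 5.

For terminal cost, define

$$
\kappa=\sup_{|\zeta|<1}\|Y^{-1/2}(\Phi-\tilde\Phi)(I-\zeta\tilde\Phi)^{-1}Y^{1/2}\|,\qquad \eta=\|I-Y^{-1/2}Z\Psi Y^{-1/2}\|,
$$

and $\|x\|_\star^2=|Z(I-N\otimes\tilde\Phi)y|_{Y^{-1}}^2+|\lambda|_Y^2$.

**Theorem 3.7.** *Suppose Assumption 3.2 holds and $\kappa<\infty$. Then $\tilde A$ is invertible and, for every $L$,*

$$
\rho\le\rho^*:=\tfrac12\big(\eta+\sqrt{\eta^2+8\kappa^2}\big).
$$

*For each $r>\rho^*$ we have $\|S^k\|_\star\le c_rr^k$ for all $k$, where $c_r$ depends only on $\kappa$, $\eta$, and $r$.*

*Proof.* See Section 6.

**Theorem 3.8.** *Apply terminal-cost ParaOpt with an exact fine and a $J$-step implicit-Euler coarse propagator.*

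*(a) If $\omega\le\pi/3$ and $J\cos^2\omega\ge4$, then for all $\omega$-sectorial $K$, all $g>0$, and all $L$,*

$$
\rho\le\rho^*\le\frac1{2\cos\omega}\Big(1+\frac4{J\cos^2\omega}\Big).
$$

*(b) For all $\omega$, $J$, and $L$, the supremum of $\rho$ over $g>0$ and $\omega$-sectorial $K\in\mathbb R^{2\times2}$ is at least $1/(2\cos\omega)$.*

*Proof.* See Section 7.

### 3.3. Interpreting the convergence results

Under the hypotheses of [2], Theorem 3.5(b) gives (1.1). It also shows that the right-hand side of (1.1) bounds the error reduction in every step, and that no smaller rate holds uniformly in $L$. By (4.1) below, the tracking norm is equivalent to the Euclidean norm with constants independent of $L$. Theorem 3.6 extends [2, Example 3.11], which proves $\rho<1$ for symmetric positive definite $K$.

**Advection-diffusion.** Consider a conforming Galerkin discretization of $-\nu\Delta y+b\cdot\nabla y$ in an $L^2$-orthonormal basis, with Dirichlet conditions and $\operatorname{div}b=0$. The matrix need not be normal. On every mesh it is sectorial with $\tan\omega=c_P\|b\|_\infty/\nu$, where $c_P$ is the Poincaré constant.

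The periodic test problem of [2, Section 7.3] is normal, so (3.5) applies to it. With mesh width $\delta$, its eigenvalues before scaling are sums of two terms $\frac{2}{5\delta^2}\sin^2(\pi k\delta)+\frac{\mathrm i}{\delta}\sin(2\pi k\delta)$. Since $5\delta\cot(\pi\delta)\le5/\pi<\sqrt3$, its matrix is $\pi/3$-sectorial on every mesh.

**Limits for tracking.** For an eigenvalue $\mathrm i\beta$ of a normal $K$, the propagators in Theorem 3.6 have $\varphi=e^{-\mathrm i\beta}/\cosh g$, $\psi=\tanh g$, $\tilde\varphi=1/z$, and $\tilde\psi=g/z$, where $z=1+\mathrm i\beta$. Taking $\beta=0$ gives $\rho^*\ge1-1/g$, so the gap of order $1/g$ in Theorem 3.6 is optimal for large $g$.

For general $\beta$, the numerator in (3.5) minus the denominator equals

$$
2|z|^{-2}\big(|z|-\operatorname{Re}(z\varphi)-g\tanh g\big),
$$

which is positive for large $\beta$. By continuity, for each $g$ uniform contraction fails at some $\omega<\pi/2$. Wide sectors therefore require a restriction on $g$, as in part (b).

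**The threshold for terminal cost.** The plots in [2] indicate that (2.2) never causes divergence for symmetric positive definite $K$. Theorem 3.8 shows how far this behavior extends. For $\omega<\pi/3$, all problems converge once

$$
J>\frac{4}{\cos^2\omega\,(2\cos\omega-1)}.
$$

Thus $J=8$ suffices for $\omega=\pi/6$, and $J=20$ for $\omega=\pi/4$. For $\omega>\pi/3$, no $J$ suffices. Theorem 3.7 does not reduce to [2, Theorem 3.12], which remains the better bound under its own hypotheses.

## 4. Proof of Theorem 3.5

We use a standard Toeplitz estimate, familiar from the analysis of Parareal [5, 10].

**Lemma 4.1.** *Suppose $\|X_1(I-\zeta\tilde\Phi)^{-1}X_2\|\le c$ for all $|\zeta|<1$ at which the inverse exists. Then $\|X_1(I-N\otimes\tilde\Phi)^{-1}X_2\|\le c$, and the same holds with $N^\top$.*

*Proof.* The function of $\zeta$ is rational and bounded, so it has no poles in the closed disk. The matrix is a finite section of convolution with its Taylor coefficients $X_1\tilde\Phi^jX_2$, and Parseval's identity gives the bound. Reversing the block order exchanges $N$ and $N^\top$. ∎

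**Part (a).** The weights cancel the coupling between state and adjoint. This is a norm counterpart of [2, Lemma 5.1]; related weighted norms are common for saddle-point systems [12].

Put $D_P=I-N\otimes\tilde\Phi_P$ and $D_Q=I-N^\top\otimes\tilde\Phi_Q$. In

$$
|\tilde Ax|_W^2=|D_Py+\tilde\Psi_P\lambda|_{W_P}^2+|D_Q\lambda-\tilde\Psi_Qy|_{W_Q}^2,
$$

the mixed terms sum to $2\operatorname{Re}y^*(D_P^*C-CD_Q)\lambda$, which vanishes by (3.1). Lemma 4.1 and (3.2) give $\|\Gamma_\bullet^{1/2}D_\bullet^{-1}W_\bullet^{-1/2}\|\le1$. Hence

$$
|\tilde Ax|_W^2=|D_Py|_{W_P}^2+|\tilde\Psi_Qy|_{W_Q}^2+|D_Q\lambda|_{W_Q}^2+|\tilde\Psi_P\lambda|_{W_P}^2\ge|x|_V^2,\tag{4.1}
$$

and $\tilde A$ is invertible.

Set $y_0=\lambda_L=0$ and $\xi_l=(y_{l-1},\lambda_l)$ for $1\le l\le L$. The blocks of $(\tilde A-A)x$ are those of the vectors $(G-\tilde G)\xi_l$, except for the adjoint block at $l=1$ and the state block at $l=L$. Therefore

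$$
\|Sx\|_\star^2=|(\tilde A-A)x|_W^2\le(\rho^*)^2\sum_l|\xi_l|_V^2=(\rho^*)^2|x|_V^2\le(\rho^*)^2\|x\|_\star^2.
$$

**Part (b).** In the modal basis, $W=I$ and $\Gamma_P=\Gamma_Q=\operatorname{diag}\big((1-|\tilde\varphi|)_+^2\big)$ satisfy Assumption 3.1. The matrix

$$
\mathsf Q(\alpha,\beta)=\begin{bmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{bmatrix}
$$

is $\sqrt{|\alpha|^2+|\beta|^2}$ times a unitary matrix. On each mode, $G-\tilde G=\mathsf Q(\varphi-\tilde\varphi,\tilde\psi-\psi)$, which gives (3.5). If $0<|\tilde\varphi|<1$, then

$$
\|(I-\tilde\varphi N)^{-1}\|\le\sum_{j<n}|\tilde\varphi|^j<(1-|\tilde\varphi|)^{-1}.
$$

When this holds for all modes, (4.1) is strict for $x\ne0$, proving the last claim.

For the limit, restrict to a maximizing mode and choose $|\zeta|=1$ with $\zeta\tilde\varphi=|\tilde\varphi|$. Let $U_n$ be the isometry that maps $c\in\mathbb C^2$ to the vector with $(y_l,\lambda_l)=n^{-1/2}\zeta^{-l}c$. Put $\mathsf Q_0=\mathsf Q(1-|\tilde\varphi|,\tilde\psi)$ and $\mathsf Q_1=\mathsf Q(\zeta(\varphi-\tilde\varphi),\tilde\psi-\psi)$. Then

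$$
\tilde AU_n=U_n\mathsf Q_0+O(n^{-1/2}),\qquad(\tilde A-A)U_n=U_n\mathsf Q_1+O(n^{-1/2}),
$$

because equality fails only in two boundary rows. Both $\tilde A-A$ and, by (4.1), $\tilde A^{-1}$ are bounded uniformly in $n$. For fixed $k$, it follows that

$$
\tilde AS^k\tilde A^{-1}U_n=U_n(\mathsf Q_1\mathsf Q_0^{-1})^k+O(n^{-1/2}).
$$

As $\mathsf Q_1\mathsf Q_0^{-1}$ is $\rho^*$ times a unitary matrix, $\liminf_L\|S^k\|_\star\ge(\rho^*)^k$. Part (a) gives the reverse bound. ∎

## 5. Proof of Theorem 3.6

By Theorem 3.5, it suffices to compare $\mathcal R:=|(G-\tilde G)\xi|_W^2$ with $|\xi|_V^2$ for real $\xi\in\mathbb R^{2M}$. We express both through the exact solution on one interval.

Unmarked integrals run over $[0,1]$, and $\langle f\rangle=\int f$. For real vector-valued $f$, define

$$
\mathcal F(f)=2\int|f|^2-|\langle f\rangle|^2=|\langle f\rangle|^2+2\int|f-\langle f\rangle|^2\ge\int|f|^2,
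$$

$$
\mathcal D(f)=2\int a(f)-a(\langle f\rangle)-2\iint_{0<s<t<1}f(s)^\top Bf(t).
$$

Let $u=(y,\lambda)$ solve (2.1) with $(y(0),\lambda(1))=\xi$. This problem is uniquely solvable, since $(y^\top\lambda)'=-g|u|^2$ forces $u=0$ when $\xi=0$. The derivative $v=u'=(p,q)$ also solves (2.1). Put

$$
\mathcal N=|p(0)|^2+|q(1)|^2,\qquad \ell=|Ky(0)|^2_{(I+H)^{-1}}+|K^\top\lambda(1)|^2_{(I+H)^{-1}}.
$$

Expanding the squares gives, for any real $y$ and $\lambda$,

$$
|Ky+g\lambda|^2+|K^\top\lambda-gy|^2=|Ky|^2+|K^\top\lambda|^2+g^2(|y|^2+|\lambda|^2).\tag{5.1}
$$

**Lemma 5.1.** *It holds that*

$$
|\xi|_V^2=\mathcal N-\ell\sin^2\omega,\tag{5.2}
$$

$$
\mathcal N-\mathcal R=\mathcal F(v)+\mathcal D(v),\tag{5.3}
$$

$$
\mathcal N\le(1+g)\int|v|^2+2\int a(v).\tag{5.4}
$$

*Proof.* The function $\mathcal H=2\lambda^\top Ky+g|\lambda|^2-g|y|^2$ is constant, because

$$
\mathcal H'=2q^\top(Ky+g\lambda)+2p^\top(K^\top\lambda-gy)=-2q^\top p+2p^\top q=0.
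$$

Moreover, $|p|^2=|Ky|^2+g^2|y|^2+g\mathcal H$ and $|q|^2=|K^\top\lambda|^2+g^2|\lambda|^2-g\mathcal H$. Thus $\mathcal N=|Ky(0)|^2+|K^\top\lambda(1)|^2+g^2|\xi|^2$, which is (5.2).

Let $v_{\rm in}=(p(0),q(1))$ and $v_{\rm out}=(p(1),q(0))$. By (2.2) and the choice of $W$,

$$
\mathcal R=|Zy(1)-y(0)+g\lambda(1)|^2+|Z^\top\lambda(0)-\lambda(1)-gy(0)|^2=|\langle v\rangle-v_{\rm out}|^2.
$$

From (2.1) we get

$$
(|p|^2)'=-2a(p)-2gp^\top q,\qquad(|q|^2)'=2a(q)-2gp^\top q.\tag{5.5}
$$

Subtracting and integrating gives $\mathcal N-|v_{\rm out}|^2=2\int a(v)$. Integrating (2.1) for $v$ gives $\langle v\rangle^\top(v_{\rm out}-v_{\rm in})=-a(\langle v\rangle)$.

The coefficient matrix of (2.1) has skew-symmetric part $-\operatorname{diag}(B,B)$, so

$$
(\partial_t-\partial_s)\,v(s)^\top v(t)=-2v(s)^\top Bv(t).
$$

Integrate this over $s<t$ and use $v(0)+v(1)=v_{\rm out}+v_{\rm in}$ to obtain

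$$
\langle v\rangle^\top(v_{\rm out}+v_{\rm in})=2\int|v|^2-2\iint_{s<t}v(s)^\top Bv(t).
$$

Substituting these three integrated identities into

$$
\mathcal N-\mathcal R=\mathcal N-|v_{\rm out}|^2+2\langle v\rangle^\top v_{\rm out}-|\langle v\rangle|^2
$$

proves (5.3). Finally, (5.5) and integration by parts give

$$
\mathcal N=\int|v|^2+2\int\big((1-t)a(p)+ta(q)\big)+2g\int(1-2t)p^\top q,
$$

which implies (5.4). ∎

The skew part of $K$ enters the right-hand side of (5.3) only through the form $\mathcal D$. This form can be diagonalized in time, even when $K$ has no eigenbasis.

**Lemma 5.2.** *Let $\omega\le\pi/3$, and let $\chi(t)$ be $(1-t)^{5/2}$ or $t^{5/2}$. Then*

$$
\mathcal D(f)\ge\Big(2-\frac{\tan\omega}\omega\Big)\int a(f),\qquad a\Big(\int\chi f\Big)\le\frac{19}{63}\,\mathcal D(f).
$$

*Proof.* Put $w=\Lambda f$. By (3.3), $a(f)=|w|^2$ and $\mathcal D(f)=\int w^*(2w-\mathcal Tw)$, where

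$$
\mathcal Tw(t)=\langle w\rangle+\mathrm i\tan\omega\Big(\int_0^tw-\int_t^1w\Big).
$$

The functions $e^{2\mathrm i(\omega+k\pi)t}$, $k\in\mathbb Z$, form an orthonormal basis of $L^2(0,1)$. Direct integration, using $e^{2\mathrm i\omega}-1=\mathrm i\tan\omega\,(e^{2\mathrm i\omega}+1)$, shows that they are eigenfunctions of $\mathcal T$ with eigenvalues $\tan\omega/(\omega+k\pi)$. Denote coefficients in this basis by $w_k$ and $\chi_k$. Then

$$
\mathcal D(f)=\sum_kd_k|w_k|^2,\qquad d_k=2-\frac{\tan\omega}{\omega+k\pi}\ge d_0,
$$

which proves the first claim.

Since $\tan\omega/\omega\le3\sqrt3/\pi<5/3$ and $\omega/(\omega+\pi)\le1/4$, we have $d_0>1/3$ and $d_k>3/2$ for $k\ne0$. Also, $|\chi_0|\le\int\chi=2/7$ and $\int\chi^2=1/6$. Hence

$$
\sum_k\frac{|\chi_k|^2}{d_k}\le\Big(3-\frac23\Big)\frac4{49}+\frac23\cdot\frac16=\frac{19}{63}.
$$

Now apply Cauchy–Schwarz to $a(\int\chi f)=|\sum_k\bar\chi_kw_k|^2$. ∎

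**Part (a).** Take $\chi=(1-t)^{5/2}$ and $\phi=-\chi'$. Then $\int\phi=1$, $\int(\phi-1)^2=9/16$, and

$$
y(0)=\int\phi y-\int\chi p.
$$

For real $x$, (3.4) yields

$$
x^\top Ky(0)\le|x|\,\Big|\int\phi Ky\Big|+\sec\omega\,\sqrt{a(x)}\,\sqrt{a\Big(\int\chi p\Big)}.
$$

Maximizing over $|x|^2+a(x)=1$ gives

$$
|Ky(0)|_{(I+H)^{-1}}^2\le\Big|\int\phi Ky\Big|^2+\sec^2\omega\;a\Big(\int\chi p\Big).
$$

Because $\int\phi f=\langle f\rangle+\int(\phi-1)(f-\langle f\rangle)$, Cauchy–Schwarz bounds the first term by $(1+\frac9{32})\mathcal F(Ky)$. By Lemma 5.2, the second is at most $\frac{76}{63}\mathcal D(p)\le\frac{41}{32}\mathcal D(p)$.

The same argument with $\chi=t^{5/2}$ and $\phi=\chi'$ applies to $K^\top\lambda(1)$. Identity (5.1), used for $u(t)$ and for $\langle u\rangle$, gives $\mathcal F(Ky)+\mathcal F(K^\top\lambda)=\mathcal F(v)-g^2\mathcal F(u)\le\mathcal F(v)$. With (5.3), we conclude that

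$$
\ell\le\tfrac{41}{32}(\mathcal N-\mathcal R).
$$

Next, (5.4), Lemma 5.2, and (5.3) give $\mathcal N\le(1+m)(\mathcal N-\mathcal R)$, that is, $\mathcal N-\mathcal R\ge\mathcal R/m$. Put $\vartheta=\frac{41}{32}\sin^2\omega\le\frac{123}{128}$. By (5.2),

$$
|\xi|_V^2\ge\mathcal R+(1-\vartheta)(\mathcal N-\mathcal R)\ge\Big(1+\frac{1-\vartheta}m\Big)\mathcal R,
$$

which proves (a).

**Part (b).** Let $\mathcal E=\int|v|^2+\int a(v)$ and $\delta=(2g)^{-1/2}\le1/(10\tan^2\omega)$. By (5.1),

$$
a(u)\le|Ky||y|+|K^\top\lambda||\lambda|\le\delta^2|v|^2.
$$

Therefore $\big(\int a(u)\int a(v)\big)^{1/2}\le\delta\mathcal E/2$. Bounding a function by its mean plus its total variation gives

$$
\max_ta(y)+\max_ta(\lambda)\le\int a(u)+2\Big(\int a(u)\int a(v)\Big)^{1/2}\le2\delta\mathcal E.
$$

By (3.4), it follows that $\ell\le2\delta\mathcal E\sec^2\omega$ and

$$
\Big|\iint_{s<t}v(s)^\top Bv(t)\Big|=\Big|\int u^\top Bv-u(0)^\top Bu(1)\Big|\le\tfrac52\delta\mathcal E\tan\omega.
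$$

The other terms on the right of (5.3) sum to at least $\mathcal E$. Using (5.2) and $3\tan\omega>5$, we find

$$
|\xi|_V^2-\mathcal R\ge(1-5\delta\tan\omega-2\delta\tan^2\omega)\mathcal E\ge\tfrac12\mathcal E.
$$

Finally, $|\xi|_V^2\le\mathcal N\le(1+g)\mathcal E$ by (5.4), since $g\ge1$. This proves (b). ∎

## 6. Proof of Theorem 3.7

Put $D=I-N\otimes\tilde\Phi$ and use the coordinates $d=Y^{-1/2}ZDy$ and $\mu=Y^{1/2}\lambda$, so that $\|x\|_\star^2=|d|^2+|\mu|^2$. Define

$$
F=Y^{-1/2}\big(N\otimes(\Phi-\tilde\Phi)\big)D^{-1}Y^{1/2},\qquad\Delta=I-Y^{-1/2}Z\Psi Y^{-1/2},
$$

and $\Omega=Y^{1/2}D^{-\top}(e_L\otimes I)$. Then $\|\Delta\|=\eta$, and $\|F\|\le\kappa$ by Lemma 4.1. Since $Z$ commutes with $D$, we have $\Omega^\top d=Zy_L$. Every $x$ thus satisfies

$$
\operatorname{Re}\,(\Omega y_L)^*d=\operatorname{Re}\,y_L^*Zy_L\ge0.\tag{6.1}
$$

Multiply the block rows of an equation $\tilde Ax'=w(\tilde A-A)x$ by $Y^{-1/2}Z$ and $Y^{1/2}D^{-\top}$, respectively. It becomes

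$$
d'+\mu'=w(Fd+\Delta\mu),\qquad\mu'=o+wF^\top\mu,\qquad o:=\Omega y_L'.\tag{6.2}
$$

For $w=0$ this gives $d'=-o$, and (6.1) forces $x'=0$. Hence $\tilde A$ is invertible.

Fix $r>\rho^*$ and $w\in\mathbb C$ with $|w|\le1/r$. The definition of $\rho^*$ gives $\eta/r<1-2(\kappa/r)^2$, so

$$
\theta:=2\arcsin(\kappa/r)+\arcsin(\eta/r)<\pi/2.
$$

Suppose $(I-wS)x=x^0$ and set $x'=x-x^0=wSx$. Inserting $x=x'+x^0$ in (6.2) yields

$$
(I-wF)d'+(I-w\Delta)\mu'=w(Fd^0+\Delta\mu^0),\qquad(I-wF^\top)\mu'=o+wF^\top\mu^0.\tag{6.3}
$$

Hence $d'=-\Pi o+f$, where

$$
\Pi=(I-wF)^{-1}(I-w\Delta)(I-wF^\top)^{-1}
$$

and $|f|\le c_1\|x^0\|_\star$. Here and below, the constants depend only on $\kappa$, $\eta$, and $r$.

We bound $\Pi$ by adding operator angles, an idea found in [6]. Measure angles in the real inner product $\operatorname{Re}z^*z'$. If $\|E\|\le s<1$, then $I-E$ and its inverse turn any vector by at most $\arcsin s$. By the triangle inequality for angles, $\Pi$ turns any vector by at most $\theta$. Consequently,

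$$
\operatorname{Re}o^*\Pi o\ge\cos\theta\,|o||\Pi o|\ge\cos\theta\,\frac{1-\eta/r}{(1+\kappa/r)^2}|o|^2.
$$

On the other hand, (6.1) for $x'$ gives $\operatorname{Re}o^*\Pi o\le|o||f|$. Thus $|o|\le c_2\|x^0\|_\star$, and (6.3) gives $\|x\|_\star\le c_r\|x^0\|_\star$.

This shows that $I-wS$ is invertible for $|w|\le1/r$, with inverse bounded by $c_r$. Cauchy's estimate for the Taylor coefficients of $(I-wS)^{-1}$ gives $\|S^k\|_\star\le c_rr^k$. Letting $r\downarrow\rho^*$ proves $\rho\le\rho^*$. ∎

## 7. Proof of Theorem 3.8

Put $c=1/(2\cos\omega)$ and $\bar\kappa=8/(9J\cos^2\omega)$. Neither $\kappa$ nor $\eta$ depends on $g$, so we estimate them with $g=1$. By Lemma 3.4,

$$
|x|_Y^2=\frac1J\sum_{j=0}^{J-1}|(Z^{-\top})^jx|^2.\tag{7.1}
$$

We use the Crouzeix–Palencia theorem [3]: if $f$ is holomorphic near the numerical range of $K$, then $\|f(K)\|$ is at most $1+\sqrt2$ times the maximum of $|f|$ on that range.

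**Lemma 7.1.** *For $|\zeta|<1$, the matrix $E_\zeta=(\Phi-\tilde\Phi)(I-\zeta\tilde\Phi)^{-1}$ satisfies $\|E_\zeta\|\le\bar\kappa$. Moreover, $\kappa\le\bar\kappa$.*

*Proof.* Let $R(z)=(1+z/J)^{-J}$. Take $z\ne0$ with $|\arg z|\le\omega$, and put $\alpha=\operatorname{Re}z$. Differentiating $e^{-(1-s)z}R(sz)$ in $s$ gives

$$
R(z)-e^{-z}=\frac{z^2}J\int_0^1s\,e^{-(1-s)z}(1+sz/J)^{-J-1}ds.
$$

Hence $|R(z)-e^{-z}|\le\sec^2\omega\,(R(\alpha)-e^{-\alpha})$, while $|1-\zeta R(z)|\ge1-R(\alpha)$. By Cauchy's mean value theorem, there is an $s\in(0,\alpha)$ with

$$
\frac{R(\alpha)-e^{-\alpha}}{1-R(\alpha)}=\frac{1-e^{-\alpha}(1+\alpha/J)^J}{(1+\alpha/J)^J-1}=\frac{se^{-s}}J\le\frac1{eJ}.
$$

As $(1+\sqrt2)/e<8/9$, the first claim follows from [3]. Since $E_\zeta^*$ commutes with $Z^{-\top}$, (7.1) gives $|E_\zeta^*x|_Y\le\bar\kappa|x|_Y$. This is the second claim. ∎

**Lemma 7.2.** *It holds that $\eta\le c\big(1+\bar\kappa(1+\sqrt{1+\eta})\big)$.*

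*Proof.* We may assume $H\succ0$, by replacing $K$ with $K+sI$ and letting $s\downarrow0$. Then $X=\int_0^\infty e^{-sK}e^{-sK^\top}ds$ satisfies

$$
KX+XK^\top=I,\qquad\Psi=X-\Phi X\Phi^\top.
$$

For real $x,x'$ we have $x^\top KXx'=\int_0^\infty(e^{-sK^\top}x)^\top K(e^{-sK^\top}x')\,ds$ and $\int_0^\infty a(e^{-sK^\top}x)\,ds=|x|^2/2$. So (3.4) gives $\|KX\|=\|XK^\top\|\le c$.

The Lyapunov equation implies $ZXZ^\top-X=I/J+KXK^\top/J^2$, and hence

$$
\tfrac1JI-(ZX-XZ^{-\top})=\tfrac1JXK^\top(I-Z^{-\top}).
$$

Multiply by $Z^{-j}$ on the left and $(Z^{-\top})^j$ on the right, and sum over $0\le j<J$. The left side telescopes to $Y-Z(X-\tilde\Phi X\tilde\Phi^\top)$.

Let $\Sigma=\frac1J\sum_{j<J}Z^{-j}$. Then $K\Sigma=Z(I-\tilde\Phi)$, so $Z(\Phi-\tilde\Phi)=\Sigma E_1K$. Here $E_1$ exists because $H\succ0$, and $\|E_1\|\le\bar\kappa$ by continuity. Using

$$
\Phi X\Phi^\top-\tilde\Phi X\tilde\Phi^\top=(\Phi-\tilde\Phi)X\Phi^\top+\tilde\Phi X(\Phi-\tilde\Phi)^\top,
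$$

we obtain

$$
\begin{aligned}
Y-Z\Psi={}&\frac1J\sum_{j<J}Z^{-j}(XK^\top)(I-Z^{-\top})(Z^{-\top})^j\\
&+\Sigma E_1(KX)\Phi^\top+Z^{1-J}(XK^\top)Z^{-\top}E_1^\top\Sigma^\top.
\end{aligned}\tag{7.2}
$$

Both $Z^{-1}$ and $I-Z^{-1}$ are contractions, since $|Zx|^2\ge|x|^2+|Kx/J|^2$. By (7.1), $|\Sigma^\top x|\le|x|_Y$ and $|(Z^{-\top})^{J-1}x|\le|x|_Y$. Moreover, $|e^{-sK^\top}x|$ decreases in $s$, and $x^\top K\Psi x=\int_0^1a(e^{-sK^\top}x)\,ds\ge0$. Thus

$$
|\Phi^\top x|^2\le x^\top\Psi x\le x^\top Z\Psi x\le(1+\eta)|x|_Y^2.
$$

Now $\eta$ is the maximum of $x^\top(Y-Z\Psi)x'$ over real vectors with $|x|_Y=|x'|_Y=1$. The three terms in (7.2) contribute at most $c$, $c\bar\kappa\sqrt{1+\eta}$, and $c\bar\kappa$. ∎

**Part (a).** Here $\frac12\le c\le1$ and $\bar\kappa\le\frac29$. Lemma 7.2 and $\sqrt{1+\eta}\le1+\eta/2$ give $\eta\le13/8$. A second use of the lemma gives $\eta\le\bar\eta:=c(1+2.7\bar\kappa)$. By Theorem 3.7,

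$$
\rho^*\le\bar\eta+2\bar\kappa^2/\bar\eta\le c(1+2.7\bar\kappa+8\bar\kappa^2)\le c(1+4.5\bar\kappa),
$$

which is the stated bound.

**Part (b).** Let $K$ be $s$ times the plane rotation by $\omega$, and put $g=ts$ with $t>0$. On the mode with eigenvalue $se^{\mathrm i\omega}$, Lemma 3.4 shows that, as $s\to\infty$,

$$
\varphi,\tilde\varphi\to0,\qquad\psi\to tc,\qquad\tilde\psi\to te^{-\mathrm i\omega}.
$$

In this limit, $A$ and $\tilde A$ split into $2\times2$ blocks, one for each $l$, and $\tilde A$ stays invertible. The last block of $S$ has the eigenvalue $t(e^{-\mathrm i\omega}-c)/(1+te^{-\mathrm i\omega})$. As $t\to\infty$, this tends to $\frac12(1-\mathrm i\tan\omega)$, which has modulus $c$. Continuity of eigenvalues completes the proof. ∎

## 8. Conclusions

We have extended the interval-independent convergence theory of ParaOpt to non-symmetric and non-normal problems.

- The tracking bound of [2] is a special case of a norm estimate that needs no diagonalization. For modal propagators with $|\tilde\varphi|\le1$, this estimate is exact as $L\to\infty$.
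- For tracking, one coarse implicit-Euler step gives a contraction on all sectors up to $\pi/3$, and on any wider sector if control is cheap enough.
- For terminal cost, $\pi/3$ is the threshold angle for convergence uniformly in $K$, $\gamma$, and $L$ with sufficiently many coarse implicit-Euler steps.

Theorems 3.6 and 3.8 assume an exact fine propagator. We do not claim that the angle or the constants in Theorem 3.6 are optimal. For terminal cost, the endpoint $\omega=\pi/3$ and small values of $J$ remain open.

## Appendix A. Properties of the propagators

### A.1. Proof of Lemma 3.3

**(a)** We claim that $Z\tilde\Psi_P$ and $Z^\top\tilde\Psi_Q$ are symmetric positive definite and that $Z^\top\tilde\Phi_Q=(Z\tilde\Phi_P)^\top$. For $J=1$, this follows from

$$
\tilde\Phi_P=\tilde\Phi_Q^\top=Z^{-1},\qquad\tilde\Psi_P=\tilde\Psi_Q^\top=gZ^{-1}.\tag{A.1}
$$

For $J>1$, let $D=I\otimes Z-N\otimes I$ have $J-1$ block rows, and let $I_-$ and $I_+$ be the first and last block columns of the identity. The interior unknowns in (2.2) satisfy $Dy+h\lambda=I_-y_0$ and $D^\top\lambda-hy=I_+\lambda_J$. Therefore

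$$
y=(D^\top D+h^2I)^{-1}(D^\top I_-y_0-hI_+\lambda_J),\qquad\lambda=(DD^\top+h^2I)^{-1}(hI_-y_0+DI_+\lambda_J).
$$

The remaining equations $Zy_J=I_+^\top y-h\lambda_J$ and $Z^\top\lambda_0=I_-^\top\lambda+hy_0$ give

$$
Z\tilde\Psi_P=hI+hI_+^\top(D^\top D+h^2I)^{-1}I_+,\qquad Z^\top\tilde\Psi_Q=hI+hI_-^\top(DD^\top+h^2I)^{-1}I_-,
$$

$$
Z\tilde\Phi_P=I_+^\top(D^\top D+h^2I)^{-1}D^\top I_-=(Z^\top\tilde\Phi_Q)^\top.
$$

This proves the claim. Now $W_P=Z^\top(Z\tilde\Psi_P)^{-1}Z$ and $W_Q=Z(Z^\top\tilde\Psi_Q)^{-1}Z^\top$ satisfy (3.1) with $C=Z^\top$. Any $\Gamma_\bullet\succeq0$ satisfying (3.2), including zero, gives $V\succ0$.

**(b)** A unitary eigenbasis turns $K$ and $K^\top$ into scalars $\sigma$ and $\bar\sigma$. The scalar forms of (2.1) and (2.2) are invariant under

$$
(y(t),\lambda(t))\mapsto\big(\overline{\lambda(1-t)},-\overline{y(1-t)}\big).
$$

Hence the $Q$-entries are the conjugates of the $P$-entries. The $\Psi$-blocks are invertible by (a) for implicit Euler. For exact propagators, $y(0)=y(1)=0$ forces the zero solution, because $(y^\top\lambda)'=-g(|y|^2+|\lambda|^2)$.

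**(c)** Formula (A.1) gives (3.1) with $C=gZ^\top$, as well as the expression for $V$. Clearly $\Theta\succ0$. For (3.2), put $z=1-\zeta$, so that $2\operatorname{Re}z\ge|z|^2$. For $x\ne0$ and $\beta=\operatorname{Im}x^*Kx$,

$$
|(Z-\zeta I)x|^2\ge|Kx|^2+|z|^2|x|_{I+H}^2-2|z||\beta|\ge|Kx|^2-\frac{\beta^2}{|x|_{I+H}^2}.
$$

Sectoriality gives

$$
|\beta|\le\sin\omega\,|x^*Kx|\le\sin\omega\,|x|_{I+H}|Kx|_{(I+H)^{-1}}.
$$

This proves (3.2) for $P$. Replacing $K$ by $K^\top$ proves it for $Q$. ∎

### A.2. Proof of Lemma 3.4

The exact adjoint is $\lambda(t)=e^{-(1-t)K^\top}\lambda(1)$, and variation of constants gives $\Phi$ and $\Psi$. In (2.2), $\lambda_j=(Z^{-\top})^{J-j}\lambda_J$. Substitution into the state equation gives $\tilde\Phi=Z^{-J}$ and $\tilde\Psi=Z^{-1}Y$. The remaining conditions follow from $H\succeq0$ and $Y\succeq hI$, together with the fact that $Z$, $\Phi$, and $\tilde\Phi$ are functions of $K$. ∎
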